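\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\proof}{\noindent{\it Proof.}\quad}
\newcommand{\hB}{\hspace*{\fill}$\Box$\par\medskip}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\C}{{\bf C}}
\newcommand{\bL}{{\bf L}}
\newcommand{\bu}{{\bf u}}
\newcommand{\ch}{{\bf ch}}
\newcommand{\Ch}{{\rm Ch}}
\newcommand{\cs}{{\rm cs}}
\newcommand{\ee}{{\rm e}}
\newcommand{\cD}{{\cal D}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ree}{Re}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{ddd}[prop]{Definition}
\newtheorem{theorem}[prop]{Theorem}

\title{The $\eta$-form and the Maslov index\\ of non-transverse families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

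\section{Introduction}

This note is about the Bismut-Cheeger $\eta$-form \cite{BC} of the Dirac operator on
$[0,1]$ whose boundary conditions are given by two Lagrangian subspaces $L_0,L_1$ depending
on a point of a manifold $B$. For a single pair the $\eta$-invariant was computed by
Lesch-Wojciechowski \cite{LW}. For a single triple, transverse or not, the cyclic sum of the
three $\eta$-invariants is the Maslov index (Cappell-Lee-Miller \cite{CLM}, Bunke \cite{Bu}).
Bunke-Koch \cite{BK} extended this to families of {\em pairwise transverse} triples: the cyclic
sum of the $\eta$-forms is closed and represents the Chern character of a Maslov index in
$K^0(B)$. They also asked for an explicit formula for the $\eta$-form. Wahl \cite{Wa1} (see
also the correction \cite{Wa2}) carried their theorem over to pairwise transverse Lagrangians
over $C^*$-algebras.

For a family, transversality is a strong assumption. It forces the three maps from $B$ to the
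Lagrangian Grassmannian to be homotopic, and in general it fails along a hypersurface. There
the kernel of the Dirac operator jumps, and the existence of the $\eta$-form is itself a
problem. For closed fibres Wittmann \cite{Wi} showed that the $\eta$-form is locally integrable
if one simple eigenvalue crosses zero transversally.

In the present note we compute $\eta(L_0,L_1)$ explicitly. We then prove the cocycle formula
for all smooth families of triples, as an identity of differential forms.

Let $V$ be a Hilbert space of dimension $2l$ with an operator $I$ such that $I^2=-1$, $I^*=-I$,
$\tr I=0$, and put $\Omega(x,y):=(Ix,y)$. Let $U_I(V)$ be the group of unitaries commuting with
$I$. Consider smooth families $L_j$, $j\in\Z/3$, of Lagrangian subspaces. The bundle
$\bL:=L_0\oplus L_1\oplus L_2$ carries Kashiwara's hermitian form (see \cite{LV}) and a family
of metrics,
\begin{align*}
Q(x,y)&:=\sum_j\Omega(x_{j+1}-x_{j-1},y_j)\ ,\\
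\|x\|_c^2&:=\sum_j|x_j|^2-\frac c3\,|x_0+x_1+x_2|^2\ ,\qquad 0\le c\le \frac34\ .
\end{align*}
In Section \ref{defs} we define forms $\eta_\epsilon(L_0,L_1)$, and forms $\eta_\epsilon(Q,c)$
belonging to the finite-dimensional family $(\bL,Q,\|.\|_c)$. The parameter $\epsilon>0$ is a
cut-off at large times, and these forms are smooth for every family. The $\eta$-forms proper are
$\eta:=\eta_0$. We use the normalization $\ch(\nabla)=\tr\ee^{-\nabla^2}$. The main result is

\begin{theorem}\label{main}
Let $\{L_0(b),L_1(b),L_2(b)\}_{b\in B}$ be an arbitrary smooth family of triples of Lagrangian
subspaces of $V$.\\
{\bf (1)} For every $\epsilon>0$
$$\sum_j\eta_\epsilon(L_j,L_{j+1})
=\eta_{2\sinh\epsilon}\Big(Q,\frac{3}{4\cosh^2(\epsilon/2)}\Big)+d\beta_\epsilon\ ,$$
where $\beta_\epsilon$ is the smooth form given by (\ref{beta}).\\
{\bf (2)} Assume that the three functions $\dim(L_j\cap L_{j+1})$ are locally constant. Then all
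these forms converge in $C^\infty$ as $\epsilon\to0$, and
\begin{equation}\label{limit}
\eta(L_0,L_1)+\eta(L_1,L_2)+\eta(L_2,L_0)=\eta(Q,3/4)+d\beta\ .
\end{equation}
This form is closed. Its class is $\ch(\bL^+)-\ch(\bL^-)$, where $\bL^\pm\subset\bL$ are the
positive and negative eigenbundles of $Q$.\\
{\bf (3)} Assume instead that $B$ and the family are real analytic, with no condition on the
intersections. Then $\eta(L_j,L_{j+1})$, $\eta(Q,3/4)$ and $\beta$ exist almost everywhere and
are locally integrable, $\eta_\epsilon(L_j,L_{j+1})\to\eta(L_j,L_{j+1})$ in $L^1_{loc}$, and
(\ref{limit}) holds as an equation of currents. For a family which is only smooth the same
conclusions hold for $(g_0L_0,g_1L_1,g_2L_2)$, for almost all $(g_0,g_1,g_2)\in U_I(V)^3$.\\
{\bf (4)} The cut-off cannot be removed for all smooth families. For $l=2$ there is a smooth
family over $S^2$, pairwise transverse except at one point, such that
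$\sum_j\eta(L_j,L_{j+1})$ is not integrable and $\int_{S^2}\sum_j\eta_\epsilon(L_j,L_{j+1})$ is
unbounded as $\epsilon\to0$.
\end{theorem}

The theorem of \cite{BK} is the case of (2) in which all intersections vanish.

To state the explicit formula, let $V_\pm$ be the $\pm\imath$-eigenspaces of $I$. Each $L_j$ is
the graph of a unitary map $u_j:V_+\to V_-$. On $V=V_+\oplus V_-$ we put
\begin{equation}\label{T}
T=T(L_0,L_1):=\begin{pmatrix}0&u_0^{-1}\\u_1&0\end{pmatrix}\ ,\qquad
N_r:=(1-rT)^{-1}(1-rT^{-1})^{-1}\ .
\end{equation}

\begin{theorem}\label{expl}
For every smooth family of pairs and every $\epsilon>0$ we have
$\eta_\epsilon(L_0,L_1)=\int_0^{\exp(-\epsilon)}F(r)\,dr$, where
$$F(r):=\frac1{\pi\imath}\sum_{k\ge0}\frac{k!}{(2k)!}\,(1-r^2)^{2k}\,
\tr\Big((T-T^{-1})N_r\,\big(N_r\,T^{-1}dT\big)^{2k}\Big)\ .$$
If $\dim(L_0\cap L_1)$ is locally constant, this also holds for $\epsilon=0$.
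If $L_0\cap L_1=0$, then
$$\eta(L_0,L_1)=-\frac12\sum_{|\zeta|=1}\res_{r=\zeta}\big(F(r)\log(-r)\big)\ .$$
\end{theorem}

The proofs do not use an index theorem. A Laplace transform expresses each $\eta$-form as the
transgression of the odd Chern form along a path of unitary matrices. This device is due to
Quillen \cite{Qu}. Flows on the unitary group were used by Cibotaru \cite{Ci} and
Cibotaru-Pereira \cite{CP} to study limits of odd Chern forms as currents, and the finite volume
argument behind (3) goes back to Harvey-Lawson \cite{HL}. The main new step is Proposition
\ref{key}. It says that the three $\eta$-integrands add up {\em exactly} to the integrand
belonging to $Q$, provided the metric on $\bL$ moves along a particular path.

\section{Definition of $\eta_\epsilon(L_0,L_1)$ and $\eta_\epsilon(Q,c)$}\label{defs}

Scalar products are linear in the first variable. Let $\cD$ be the selfadjoint operator
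$I\frac d{dt}$ on $L^2([0,1],V)$ with boundary conditions $f(0)\in L_0$, $f(1)\in L_1$. The
unitary substitution $(f_+(t),f_-(t))\mapsto(f_+(t),f_-(1-t))$ does not depend on $b\in B$. It
transforms $\cD$ into
$$\cD=\imath\frac d{dt}\ ,\qquad f(0)=Tf(1)\ ,$$
and we work in this picture. There is an orthonormal basis of eigenfunctions
$\ee^{\imath\mu(1-t)}v$, where $\mu$ is the eigenvalue, $Tv=\ee^{\imath\mu}v$ and $|v|=1$. In
particular $\ker\cD\cong\ker(T-1)\cong L_0\cap L_1$.

Let $\sigma$ be an odd variable with $\sigma^2=1$, and let $\nabla=d$ be the trivial connection
on $B\times L^2([0,1],V)$. We use the superconnection $A_s=\nabla+\sqrt s\,\sigma\cD$. It is the
one of \cite[Sec.~2]{BK}, with the conjugation to a fixed domain undone. Since $\nabla$ does not
preserve the domain of $\cD$, the commutator $\dot\cD=[\nabla,\cD]$ has to be read as a
sesquilinear form. Let $f,g$ be smooth families of smooth functions satisfying the boundary
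condition. Integration by parts and $df(0)=dT\,f(1)+T\,df(1)$ give
$$(\dot\cD f,g):=(d(\cD f),g)-(df,\cD g)=-\imath\,(T^{-1}dT\,f(1),g(1))\ .$$
Thus
\begin{equation}\label{dotD}
\dot\cD=-\imath\,\gamma^*\omega\gamma\ ,\qquad\omega:=T^{-1}dT\ ,\qquad\gamma f:=f(1)\ .
\end{equation}
This boundary term is not written out in \cite{BK}, but it must be kept, since without it the
$\eta$-form would vanish in positive degrees. At the end of Section \ref{comp} we compare with a
connection which preserves the domain.

We also consider finite-dimensional families. Let $W$ be a finite-dimensional Hilbert space,
$E\subset B\times W$ a subbundle with orthogonal projection $P_E$, and $\cD$ a hermitian
endomorphism of $E$. Here we take $\nabla:=P_Ed$, and define $A_s$ and $\dot\cD$ as before.

In both cases $A_s^2=s\cD^2-\sqrt s\,\sigma\dot\cD+R$, where $R=\nabla^2$ vanishes for the
interval. We define $\ee^{-A_s^2}$ by the Volterra series. Since $\sigma$ anticommutes with
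one-forms, the component of degree $2k$ of $\Tr\cD\ee^{-A_s^2}$ is
\begin{equation}\label{volt}
(\Tr\cD\ee^{-A_s^2})^{[2k]}=(-1)^k\sum_Xs^{m-k}\int_{\Delta^m}w_X(st)\,dt\ .
\end{equation}
Here $X=X_1\dots X_m$ runs over the words in $\dot\cD$ and $R$ of total form degree $2k$,
$\Delta^m$ is the standard simplex, and
$$w_X(t_0,\dots,t_m):=\Tr\big(\cD\ee^{-t_0\cD^2}X_1\ee^{-t_1\cD^2}\cdots X_m\ee^{-t_m\cD^2}\big)\ .$$
For the interval this makes sense because $\gamma\ee^{-t\cD^2}$ is bounded for $t>0$. Let
$$\chi_k(x):=\frac1{\Gamma(k+1/2)}\int_x^\infty y^{k-1/2}\ee^{-y}dy\ .$$
This function decreases from $\chi_k(0)=1$ to $0$.

\begin{ddd}\label{def}
For $\epsilon\ge0$ we set, wherever the integral converges,
$$\eta_\epsilon(\cD):=\frac1{\sqrt\pi}\sum_{k\ge0}\int_0^\infty\chi_k(\epsilon^2s)\,
(\Tr\cD\ee^{-A_s^2})^{[2k]}\,\frac{ds}{\sqrt s}\ ,\qquad\eta(\cD):=\eta_0(\cD)\ .$$
For the operator on the interval we write $\eta_\epsilon(L_0,L_1)$.
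\end{ddd}

The component of degree zero of $\eta(\cD)$ is the $\eta$-invariant. The integral will turn out
to converge at $s=0$, so the finite part used in \cite{BK} is not needed.

Now let $W:=V^3$ and $(Sx)_j:=x_{j+1}$. Define commuting hermitian operators on $W$ by
$$H:=I(S-S^{-1})\ ,\qquad\Pi:=\tfrac13(1+S+S^{-1})\ ,\qquad h_c:=1-c\,\Pi\ .$$
Then $\Pi$ is a projection, $H\Pi=0$, $Q(x,y)=(Hx,y)$ and $\|x\|_c^2=(h_cx,x)$. The map
$h_c^{1/2}$ identifies $(\bL,\|.\|_c)$ isometrically with $E_c:=h_c^{1/2}\bL\subset B\times W$.
Let $\cD_c$ be the hermitian endomorphism of $E_c$ which corresponds to $Q$. We put
$\eta_\epsilon(Q,c):=\eta_\epsilon(\cD_c)$.

\begin{lem}\label{ker}
The map $1+S$ is an isomorphism from $\bigoplus_j(L_j\cap L_{j-1})$ onto $\ker Q$.
\end{lem}
\proof
The operator $1+S$ is invertible on $W$. Write $x_j=y_j+y_{j+1}$. Then
$x_{j+1}-x_{j-1}=y_{j+1}-y_j$. So $x\in\ker Q$ iff $y_{j+1}\pm y_j\in L_j$ for all $j$, that is,
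iff $y_j,y_{j+1}\in L_j$ for all $j$.
\hB

\section{Computation of the $\eta$-forms}\label{comp}

For a smooth map $g$ into a unitary group we consider the odd Chern form
$$\Ch(g):=\frac1{\pi\imath}\sum_{k\ge0}\frac{k!}{(2k+1)!}\tr(g^{-1}dg)^{2k+1}\ .$$
It is closed, and its cohomology class is additive under products. Moreover
$\Ch(g^{-1})=-\Ch(g)$, so $\Ch(g)=0$ if $g^2=1$. If $g$ depends on $b\in B$ and on a real
parameter $r$, then the coefficient of $dr$ in $\Ch(g)$ is
$$\cs(g):=\frac1{\pi\imath}\sum_{k\ge0}\frac{k!}{(2k)!}
\tr\big(g^{-1}\partial_rg\,(g^{-1}dg)^{2k}\big)\ .$$
Here and below $d$ differentiates along $B$.

\begin{prop}\label{trans}
Let $\epsilon>0$.\\
{\bf (1)} Put $\theta_r(T):=(T-r)(1-rT)^{-1}$. Then
$\eta_\epsilon(L_0,L_1)=\int_0^{\exp(-\epsilon)}\cs(\theta_r(T))\,dr$.\\
{\bf (2)} For a finite-dimensional family let $U_\lambda\in U(W)$ be equal to
$(\cD-\imath\lambda)(\cD+\imath\lambda)^{-1}$ on $E$ and to $1$ on $E^\perp$. Then
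$\eta_\epsilon(\cD)=-\int_\epsilon^\infty\cs(U_\lambda)\,d\lambda$.\\
{\bf (3)} If $\dim\ker\cD$ is locally constant, then $\theta_r(T)$ extends smoothly to $r=1$, and
$U_\lambda$ extends smoothly to $\lambda=0$. The integral defining $\eta(\cD)$ converges
absolutely, and (1), (2) hold for $\epsilon=0$.
\end{prop}
\proof
We insert (\ref{volt}) into Definition \ref{def} and use $st\in\R_+^{m+1}$ as the new variable.
We have
$$s^{-k-1/2}\chi_k(\epsilon^2s)=\frac2{\Gamma(k+1/2)}\int_\epsilon^\infty
\lambda^{2k}\ee^{-\lambda^2s}d\lambda\ ,\qquad\Gamma(k+1/2)=\frac{\sqrt\pi\,(2k)!}{4^kk!}\ .$$
With $|t|=t_0+\dots+t_m$ we obtain
\begin{equation}\label{lap}
\eta_\epsilon(\cD)^{[2k]}=\frac2\pi\frac{k!}{(2k)!}\int_\epsilon^\infty(2\imath\lambda)^{2k}
\sum_X\int_{\R_+^{m+1}}\ee^{-\lambda^2|t|}w_X(t)\,dt\,d\lambda\ ,
\end{equation}
provided the right-hand side converges absolutely.

We first treat the interval. Write $T=\ee^{\imath\alpha}$ at the point under consideration. The
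description of the eigenfunctions and Poisson's summation formula give
\begin{align*}
e_0(t)&:=\gamma\ee^{-t\cD^2}\gamma^*=\sum_{n\in\Z}\ee^{-t(\alpha+2\pi n)^2}
=\frac1{\sqrt{4\pi t}}\sum_{n\in\Z}\ee^{-n^2/4t}\,T^n\ ,\\
e_1(t)&:=\gamma\cD\ee^{-t\cD^2}\gamma^*=-\frac1{2t}\partial_\alpha e_0(t)
=\frac{-\imath}{2t\sqrt{4\pi t}}\sum_{n\in\Z}n\,\ee^{-n^2/4t}\,T^n\ .
\end{align*}
Hence $\|e_0(t)\|\le C(1+t^{-1/2})$ and $\|e_1(t)\|\le C\ee^{-a(t+1/t)}$, where $C$ and $a>0$ may
depend on the point. There is only one word $X$ in each degree. For $k=0$ we have
$w_X=\tr e_1(t_0)$. For $k\ge1$ equation (\ref{dotD}) gives
$$w_X(t)=(-\imath)^{2k}\tr\big(e_1(t_0+t_{2k})\,\omega\,e_0(t_1)\,\omega\cdots
e_0(t_{2k-1})\,\omega\big)\ .$$
The Laplace transform of $(1+t)\|e_1(t)\|$ at $\lambda^2$ decays exponentially in $\lambda$. So
(\ref{lap}) converges absolutely for $\epsilon>0$.

Put $r:=\ee^{-\lambda}$, $M:=(1-r^2)N_r=\sum_nr^{|n|}T^n$, and
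$M':=\frac r{2\imath}(T-T^{-1})N_r=\sum_{n\ge1}r^n\sin n\alpha$. We use the formula
$\int_0^\infty\ee^{-\lambda^2t-x^2/4t}(4\pi t)^{-1/2}dt=\ee^{-\lambda|x|}/2\lambda$, its
derivative in $x\ne0$, and $\partial_\alpha M=-2M'M$. This yields
\begin{gather*}
\int_0^\infty\ee^{-\lambda^2t}e_0(t)\,dt=\frac M{2\lambda}\ ,\qquad
\int_0^\infty\ee^{-\lambda^2t}e_1(t)\,dt=M'\ ,\\
\int_0^\infty\ee^{-\lambda^2t}\,t\,e_1(t)\,dt=\frac{M'M}{2\lambda}\ .
\end{gather*}
Thus for all $k\ge0$ the integrand of the $\lambda$-integral in (\ref{lap}) is
$\tr(M'(M\omega)^{2k})$. Since $d\lambda=-dr/r$, we get
$\eta_\epsilon(L_0,L_1)=\int_0^{\exp(-\epsilon)}F(r)dr$ with $F$ as in Theorem \ref{expl}. On the
other hand $\theta=\theta_r(T)$ satisfies
$$\theta^{-1}\partial_r\theta=(T-T^{-1})N_r\ ,\qquad
\theta^{-1}d\theta=(1-rT)\,M\omega\,(1-rT)^{-1}\ .$$
Hence $F(r)=\cs(\theta_r(T))$, and (1) is proved.

In the finite-dimensional case (\ref{lap}) converges absolutely for $\epsilon>0$, because $w_X$ is
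bounded and $m\ge k$. Let $G_\pm:=(\cD\pm\imath\lambda)^{-1}P_E$ and $G:=G_+G_-$. The inner
integral in (\ref{lap}) is $\tr(\cD GX_1G\cdots X_mG)$. Put $\nu:=(1-P_E)\,dP_E\,P_E$, so that
$R=\nu^*\nu$. We have $U=1-2\imath\lambda G_+$, $U^{-1}G_+=G_-$, and
$dG_+=-G_+\dot\cD G_++\nu G_++G_+\nu^*$. Therefore
$$U^{-1}\partial_\lambda U=-2\imath\,\cD G\ ,\qquad
U^{-1}dU=2\imath\lambda\,\big(G_-\dot\cD G_+-\nu G_+-G_-\nu^*\big)\ .$$
When we expand $P_E(U^{-1}dU)^{2k}P_E$, the last two summands occur only in the combination
$G_-\nu^*\nu G_+=G_-RG_+$. Thus
$$\tr\big(U^{-1}\partial_\lambda U\,(U^{-1}dU)^{2k}\big)
=-2\imath\,(2\imath\lambda)^{2k}\sum_X\tr(\cD GX_1G\cdots X_mG)\ ,$$
and (2) follows.

Now let $\dim\ker\cD$ be locally constant. We have $\theta_r(T)=1$ on the smooth bundle
$\ker(T-1)$, and $1-T$ is invertible on its complement. Similarly $U_\lambda=-1$ on $\ker\cD$,
and $\cD$ is invertible on the complement in $E$. This gives the smooth extensions.

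It remains to show that (\ref{lap}) converges absolutely at $\lambda=0$. Let $P_0$ be the
projection onto $\ker\cD$. Then $P_0\dot\cD P_0=0$, as one sees by differentiating $\cD f=0$ for a
smooth section $f$ of the kernel. In each of the inner factors $\ee^{-t_i\cD^2}$, $0<i<m$, of
$w_X$ we split off $P_0$. The remainders are integrable over $t_i\in(0,\infty)$, and the outer
factor $\cD\ee^{-(t_0+t_m)\cD^2}$ is integrable over $(t_0,t_m)$. (For the interval we mean their
compressions by $\gamma$.) Each factor $P_0$ contributes $\lambda^{-2}$. Suppose that a non-zero
term contains $n\ge1$ factors $P_0$. They cut $X$ into $n+1$ non-empty subwords, and each of the
$n-1$ interior ones has degree at least two. So $2n\le2k$, and the factor $\lambda^{2k}$ keeps the
integrand bounded.
\hB

\noindent{\it Proof of Theorem \ref{expl}.}\quad
Only the residue formula is left. If $L_0\cap L_1=0$, then $F$ is a rational function of $r$ whose
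poles lie on the unit circle and differ from $1$. It satisfies $F(1/r)=r^2F(r)$. Hence
$\int_0^1F=\frac12\int_0^\infty F$ and $F(r)=O(|r|^{-2})$ at infinity. Now integrate
$F(r)\log(-r)$, with the principal branch of the logarithm, over the boundary of the plane slit
along $[0,\infty)$.
\hB

\underline{Example :} Let $L_0,L_1$ be transverse. At a given point choose an orthonormal
eigenbasis of $T$ with eigenvalues $\ee^{\imath\alpha_m}$, $0<\alpha_m<2\pi$. The eigenvalues of
$\theta_r(T)$ are $\ee^{\imath\psi_m(r)}$, where $\psi_m$ moves from $\alpha_m$ to $\pi$. In degree
zero we recover the formula of \cite{LW},
$$\eta(L_0,L_1)^{[0]}=\frac1\pi\sum_m(\pi-\alpha_m)=-\frac1{\pi\imath}\tr\log(-u_0^{-1}u_1)\ .$$
In degree two we have
$F=\frac1{4\pi}\sum_{m,n}(\psi_m'-\psi_n')M_mM_n\,\omega_{mn}\wedge\omega_{nm}$, and the
eigenvalues $M_m$ of $M$ satisfy
$M_mM_n(1-\cos(\alpha_m-\alpha_n))=1-\cos(\psi_m-\psi_n)$. Hence
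$$\eta(L_0,L_1)^{[2]}=-\frac1{4\pi}\sum_{\alpha_m\ne\alpha_n}
\frac{\alpha_m-\alpha_n-\sin(\alpha_m-\alpha_n)}{1-\cos(\alpha_m-\alpha_n)}\;
\omega_{mn}\wedge\omega_{nm}\ .$$

\underline{Remark :} Let $\chi\in C^\infty([0,1])$ be $0$ near $t=0$ and $1$ near $t=1$. The
connection $d+\chi\omega$ preserves the domain of $\cD$, and it makes $\cD$ an ordinary family of
twisted Dirac operators on the circle. Let $\eta'$ be its $\eta$-form over the manifold of all
$T\in U(V)$ without eigenvalue $1$. By \cite[Thm.~4.95]{BC} and \cite[Thm.~2.10]{BF}, $d\eta'$ is
a constant multiple of the integral over the circle of the Chern form of the twisting bundle. The
curvature is $\chi'dt\wedge\omega+(\chi^2-\chi)\omega^2$, so this integral is a constant multiple
of $\Ch(T)$. Proposition \ref{trans} gives $d\eta=-\Ch(T)$. Since $\eta$ and $\eta'$ agree in
degree zero, $d\eta'=d\eta$. The manifold in question is contractible, so $\eta'-\eta$ is exact.
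For transverse pairs the two connections therefore give the same $\eta$-form modulo exact forms.
This remark is not used below.

\section{The Maslov cocycle of an arbitrary family}\label{cocy}

In this section we prove Theorem \ref{main} (1). There is no assumption on the relative position
of the $L_j$. For $0<r\le1$ put
$$\rho(r):=\frac{1-r^2}r\ ,\qquad c(r):=\frac{3r}{(1+r)^2}\ .$$
The function $c(r)$ increases from $0$ to $3/4$. For $r=\ee^{-\epsilon}$ we have
$\rho(r)=2\sinh\epsilon$ and $c(r)=3/(4\cosh^2(\epsilon/2))$.

Let $\Phi(r,c)\in U(W)$ be the unitary $U_{\rho(r)}$ which Proposition \ref{trans} (2) associates
to $\cD_c$. Let $P$ be the orthogonal projection of $W$ onto $\bL$, and let $P^\perp:=1-P$. From
$U_\lambda=1-2(1-\imath\cD_c/\lambda)^{-1}P_{E_c}$ we get
\begin{equation}\label{Phi}
\Phi(r,c)=1-2h_c^{1/2}\,Y\,h_c^{1/2}\ ,\qquad
Y:=\Big(P\big(h_c-\imath\rho(r)^{-1}H\big)_{|\bL}\Big)^{-1}P\ .
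\end{equation}
In particular $\Phi$ is smooth on $B\times[0,1)\times[0,3/4]$, and $\Phi(0,c)^2=1$.

\begin{prop}\label{key}
Let $T_j:=T(L_j,L_{j+1})$ and $\phi_r:=\Phi(r,c(r))$. Then for $0\le r<1$
$$\sum_j\cs(\theta_r(T_j))=\cs(\phi_r)\ .$$
\end{prop}
\proof
We use block matrices with respect to $W=V_+^3\oplus V_-^3$. Let $\bu:=\diag(u_0,u_1,u_2)$ and
$$J:=P-P^\perp=\begin{pmatrix}0&\bu^{-1}\\\bu&0\end{pmatrix},\qquad
Z:=\begin{pmatrix}S^{-1}&0\\0&S\end{pmatrix},\qquad
\tilde S:=\begin{pmatrix}S&0\\0&1\end{pmatrix}.$$
Since $S\bu S^{-1}=\diag(u_1,u_2,u_0)$, we have
\begin{equation}\label{conj}
\tilde S\,ZJ\,\tilde S^{-1}=T_0\oplus T_1\oplus T_2\ .
\end{equation}
So the left-hand side of the assertion is $\cs(\theta)$, where $\theta:=\theta_r(ZJ)$.

We first relate $\theta$ to $\phi$. Put $z:=rZ$ and $h:=h_{c(r)}$. We have $Z-Z^{-1}=\imath H$ and
$Z+Z^{-1}=3\Pi-1$. Therefore
\begin{equation}\label{mod}
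|1+z|^2=1-r+r^2+3r\Pi\ ,\qquad|1+z|^{-2}=\frac h{1-r+r^2}\ .
\end{equation}
Using $Hh=H$ we find that the Cayley transform of $z$ is
$$\Gamma:=\frac{1-z}{1+z}=\frac{1-r^2-\imath rH}{|1+z|^2}
=\kappa\,\big(h-\imath\rho(r)^{-1}H\big)\ ,\qquad\kappa:=\frac{1-r^2}{1-r+r^2}\ .$$
Now
\begin{align*}
1-rZJ&=(1-z)P+(1+z)P^\perp=(1+z)(\Gamma P+P^\perp)\ ,\\
ZJ-r&=Z\big((1-z^*)P-(1+z^*)P^\perp\big)=Z(1+z^*)(\Gamma^*P-P^\perp)\ .
\end{align*}
Furthermore $\Gamma^*P-P^\perp=2\kappa hP-(\Gamma P+P^\perp)$ and
$Y(\Gamma P+P^\perp)=\kappa P$. It follows that
$$(\Gamma^*P-P^\perp)(\Gamma P+P^\perp)^{-1}=2hY-1=-h^{1/2}\,\phi\,h^{-1/2}\ .$$
By (\ref{mod}) the operator $h^{1/2}$ is a scalar multiple of $|1+z|^{-1}$. We conclude that
$$\theta=-ZK\phi K\ ,\qquad K:=\frac{1+z^*}{|1+z|}=\frac{|1+z|}{1+z}\ .$$

It remains to see that the factors $K$ do not contribute. The unitary $K$ is a function of $Z$,
and it does not depend on $b$. Let $X:=K^{-1}\partial_rK$. Then
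$$\theta^{-1}d\theta=K^{-1}(\phi^{-1}d\phi)K\ ,\qquad
\theta^{-1}\partial_r\theta=K^{-1}(\phi^{-1}\partial_r\phi)K+X+\theta^{-1}X\theta\ .$$
So $\cs(\theta)-\cs(\phi)$ is a linear combination of the forms
\begin{equation}\label{extra}
\tr\big(X(\theta^{-1}d\theta)^{2k}\big)\ ,\qquad\tr\big(X(d\theta\,\theta^{-1})^{2k}\big)\ .
\end{equation}
From $K^2=(1+z^*)(1+z)^{-1}$ and (\ref{mod}) we get
$$2X=\frac{Z^{-1}-Z}{|1+z|^2}=\frac{-\imath H}{1-r+r^2}\ .$$
Conjugation by $\tilde S$ leaves $H$ unchanged. By (\ref{conj}) it makes $\theta$ block diagonal
with respect to $W=V\oplus V\oplus V$. The diagonal blocks of $H=I(S-S^{-1})$ in this
decomposition vanish. Hence the forms (\ref{extra}) are zero.
\hB

We now replace the curve $c=c(r)$ by a line on which $c$ is constant. On
$B\times[0,1)\times[0,3/4]$ write
$$\Ch(\Phi)=\Xi_0+dr\wedge\Xi_r+dc\wedge\Xi_c+dr\wedge dc\wedge\Xi_{rc}\ ,$$
where the coefficients are forms on $B$ depending on $(r,c)$. Since $\Ch(\Phi)$ is closed,
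$\partial_r\Xi_c-\partial_c\Xi_r=-d\,\Xi_{rc}$. Since $\Phi(0,c)^2=1$, the form $\Xi_c$ vanishes at
$r=0$. For $r_0=\ee^{-\epsilon}$ and $c(r_0)\le c_0\le3/4$ define
\begin{equation}\label{beta}
\beta(r_0,c_0):=-\int_0^{r_0}\!\!\int_{c(r)}^{c_0}\Xi_{rc}\,dc\,dr\ ,\qquad
\beta_\epsilon:=\beta(r_0,c(r_0))\ .
\end{equation}
We apply Green's formula to $\Xi_r\,dr+\Xi_c\,dc$ on the domain of integration in (\ref{beta}). By
Propositions \ref{key} and \ref{trans} (1), the integral along the lower boundary is
$\sum_j\eta_\epsilon(L_j,L_{j+1})$. By Proposition \ref{trans} (2), the integral along the upper
boundary, in the direction of increasing $r$, is $\eta_{\rho(r_0)}(Q,c_0)$. We obtain
\begin{equation}\label{green}
\sum_j\eta_\epsilon(L_j,L_{j+1})=\eta_{\rho(r_0)}(Q,c_0)+d\beta(r_0,c_0)
-\int_{c(r_0)}^{c_0}\Xi_c(r_0,c)\,dc\ .
\end{equation}
The choice $c_0=c(r_0)$ gives Theorem \ref{main} (1).\hB

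\section{The limit $\epsilon\to0$}

We put $\beta:=\beta(1,3/4)$ wherever this integral converges, and prove the remaining parts of
Theorem \ref{main} in turn.

\medskip
\noindent{\it Proof of Theorem \ref{main} (2).}\quad
By Lemma \ref{ker} the kernels of the $\cD_c$ form a bundle over $B\times[0,3/4]$. By Proposition
\ref{trans} (3) the maps $\theta_r(T_j)$ and $\Phi$ extend smoothly to $r=1$. So every term in
part (1) converges in $C^\infty$, and the limit is (\ref{limit}).

It remains to compute the class of $\eta(\cD)$ for $\cD=\cD_{3/4}$. The unitaries $U_\lambda$ form
a smooth loop parametrized by $\lambda\in\R\cup\{\infty\}$. Since $U_{-\lambda}=U_\lambda^{-1}$,
the form $\cs(U_\lambda)$ is even in $\lambda$. Hence
$$\eta(\cD)=-\frac12\oint\cs(U_\lambda)\,d\lambda\ .$$
This is the fibre integral of a closed form on $B\times S^1$. So it is closed, and its class depends
only on the free homotopy class of the loop.

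We deform $\cD$ linearly to $P^+-P^-$, where $P^\pm$ are the projections onto its positive and
negative eigenbundles. We also rotate the constant value $-1$ of $U_\lambda$ on $\ker\cD$ to $1$.
The loop becomes
$$\big(1+(\zeta^{-1}-1)P^+\big)\big(1+(\zeta-1)P^-\big)\ ,\qquad
\zeta=\frac{1+\imath\lambda}{1-\imath\lambda}\ ,$$
and $\zeta$ runs once around the unit circle in the positive direction. For a family of
projections $p$ and $g=1+(\zeta-1)p$ we have $(g^{-1}dg)^2=-|1-\zeta|^2(dp)^2$. Since
$\oint|1-\zeta|^{2k}d\zeta/\zeta=2\pi\imath\binom{2k}k$, we get
$$\oint\cs(g)\,d\lambda=2\sum_k\frac{(-1)^k}{k!}\tr p(dp)^{2k}=2\,\ch(p)\ .$$
The class of $\Ch$ is additive under products. Thus $[\eta(\cD)]=\ch(\bL^+)-\ch(\bL^-)$.
\hB

\underline{Remark :} Let the $L_j$ be pairwise transverse. Write $x_0\in L_0$ as $p_1+p_2$ with
$p_j\in L_j$. The form used in \cite{BK} is $q(x_0):=\Omega(p_1,p_2)$. A direct computation gives
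$$Q(x,x)=2q(x_0)-2\Ree\Omega(x_1-p_1,x_2-p_2)\ .$$
The form $\Ree\Omega(y_1,y_2)$ on $L_1\oplus L_2$ changes sign under $y_2\mapsto-y_2$, so its
positive and negative bundles are isomorphic. Hence $[\bL^+]-[\bL^-]=[L_0^+]-[L_0^-]$, where
$L_0^\pm$ are the eigenbundles of $q$. This recovers the theorem of \cite{BK}.

\underline{Example :} Under the hypothesis of (2) the dimension of $L_0\cap L_1\cap L_2$ may jump,
so one cannot in general pass to the transverse case by symplectic reduction. Fix a Lagrangian
subspace $L\cong\C^3$, and let $L_j=\{x+IM_jx\mid x\in L\}$ with $M_j$ hermitian. For $b\in\R$ take
$M_0=0$, and let $M_1$, $M_2$ be given by the forms
$$|x_1|^2+|x_2|^2\ ,\qquad 2\,|x_1+bx_0/2|^2+\tfrac23\,|x_2-bx_0/2|^2\ .$$
Then $M_2-M_1$ is given by $|x_1+bx_0|^2-\frac13|x_2+bx_0|^2$. The pairwise intersections are lines
for all $b$, and they coincide only for $b=0$.

\medskip
For part (3) we use sets definable in the structure $\R_{an}$ (globally subanalytic sets).
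Semialgebraic maps and restrictions of analytic maps to compact boxes are definable, and so are their
compositions. In a definable family of sets the number of connected components is bounded
\cite[4.4]{DM}.

\begin{lem}\label{vol}
Let $O\subset\R^n$ be a bounded open box, and let $f_y:O\to\R^N$ be a uniformly bounded definable
family of $C^1$-maps. Then every minor of the Jacobian of $f_y$ is bounded in $L^1(O)$, uniformly
in $y$.
\end{lem}
\proof
Up to sign, a minor is the Jacobian determinant of a map $g_y:O\to\R^n$ whose components are
components of $f_y$ or coordinate functions. The integral of its absolute value is the integral
over $x\in\R^n$ of the number of regular points in $g_y^{-1}(x)$. Each such point is a connected
component of the fibre. So this number is bounded uniformly in $(x,y)$, and it vanishes for $x$
outside a fixed bounded set.
\hB

\noindent{\it Proof of Theorem \ref{main} (3).}\quad
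Let the family be analytic, and let $O$ be a relatively compact box in an analytic chart of $B$. The
rank of $T_j-1$ is constant outside the zero set of a non-zero analytic function. By Proposition
\ref{trans} (3) and Lemma \ref{ker} the $\eta$-forms therefore exist almost everywhere. They are
given by
$$\eta(L_j,L_{j+1})=\int_0^1\cs(\theta_r(T_j))\,dr\ ,\qquad
\eta(Q,3/4)=\int_0^1\Xi_r(r,3/4)\,dr\ .$$

The unitaries $\theta_r(T_j)$ and $\Phi$ are bounded semialgebraic functions of $(u_0,u_1,u_2,r,c)$.
For unitary $g$ the coefficients of $\Ch(g)$ are linear combinations of minors of the Jacobian of
$g$ with bounded coefficients. Lemma \ref{vol} shows that
\begin{equation}\label{l1}
\begin{gathered}
\cs(\theta_r(T_j))\ \mbox{ and }\ \Xi_r(r,3/4)\ \mbox{ are integrable on }O\times(0,1)\ ,\\
\Xi_{rc}\ \mbox{ is integrable on }O\times(0,1)\times(0,3/4)\ .
\end{gathered}
\end{equation}
Consequently $\eta_\epsilon(L_j,L_{j+1})$, $\eta_{\rho(r_0)}(Q,3/4)$ and $\beta(r_0,3/4)$ converge
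in $L^1(O)$ to $\eta(L_j,L_{j+1})$, $\eta(Q,3/4)$ and $\beta$.

Let $\xi(r_0)$ be the last integral in (\ref{green}) for $c_0=3/4$. We must show that it does not
leave a contribution on the set where the intersections jump. Since $h_c\ge1/4$, the operator $Y$
in (\ref{Phi}) satisfies $\|Y\|\le4$. Moreover $\partial_cY=Y\Pi Y$. So $\partial_c\Phi$ is bounded
uniformly in $(b,r,c)$. The coefficients of $\Xi_c$ are thus bounded combinations of $1$ and of
minors of the Jacobian of $b\mapsto\Phi(b,r,c)$. Lemma \ref{vol} with $y=(r,c)$ gives
\begin{equation}\label{xi}
\|\xi(r_0)\|_{L^1(O)}\le C\,\big(3/4-c(r_0)\big)\le C(1-r_0)^2\ .
\end{equation}
Letting $r_0\to1$ in (\ref{green}) we obtain (\ref{limit}) as an equation of currents.

Now let the family be only smooth. Let $\Lambda\cong U(l)$ be the Lagrangian Grassmannian. The
family is a map $f:B\to\Lambda^3$, and all our forms are pulled back from the tautological family
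over the compact analytic manifold $\Lambda^3$. For that family consider the function
$$a:=\int_0^1\Big(\sum_j|\cs(\theta_r(T_j))|+|\Xi_r(r,3/4)|+\int_0^{3/4}|\Xi_{rc}|\,dc\Big)dr
+\sum_{n\ge1}|\xi(1-2^{-n})|\ .$$
We redefine $a:=\infty$ on the null set of triples which are not pairwise transverse. By (\ref{l1})
and (\ref{xi}) we have $a\in L^1(\Lambda^3)$. The compact group $U_I(V)^3$ acts transitively on
$\Lambda^3$, so $\int a(gf(b))\,dg$ is finite and independent of $b$. By Fubini's theorem
$a\circ gf\in L^1_{loc}(B)$ for almost all $g$. For such $g$ the family $gf$ is pairwise transverse
almost everywhere, it satisfies (\ref{l1}), and $\xi(1-2^{-n})\to0$ in $L^1_{loc}$. We conclude as
before, with $r_0=1-2^{-n}$.
\hB

\noindent{\it Proof of Theorem \ref{main} (4).}\quad
Identify $V_\pm$ with $\C^2$, and $\R^3$ with the traceless hermitian $2\times2$-matrices, in such a
way that $x$ has eigenvalues $\pm|x|$. For $|x|<1$ consider the triple
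$$u_0=\ee^{\imath x}\ ,\qquad u_1=1\ ,\qquad u_2=-1\ .$$
It is pairwise transverse for $x\ne0$. Let $\tau_\epsilon$ be the component of degree two of
$\sum_j\eta_\epsilon(L_j,L_{j+1})$, and let $m_\epsilon(\delta)$ be its integral over the sphere
$|x|=\delta$. For $\epsilon>0$ the form $\tau_\epsilon$ is smooth on the ball, so
$m_\epsilon(\delta)\to0$ as $\delta\to0$.

For this triple $q(v,u_0v)=-(\sin(x)v,v)$. Thus $L_0^\pm$ are isomorphic to the two eigenbundles of
$x$. On each sphere these have opposite, non-zero Chern numbers. By part (2) and the remark
following its proof, $m_\epsilon(\delta)\to m_0$ as $\epsilon\to0$, where $m_0\ne0$ does not depend
on $\delta\in(0,1)$.

Let $B=S^2$ and fix $b_\infty\in B$. Choose closed discs $B_n$, $n\ge1$, lying in disjoint closed
concentric annuli which shrink to $b_\infty$. On $B\setminus\{b_\infty\}$ choose a locally finite
partition of unity $\{\varphi_n\}$ with compact supports such that $\varphi_n=1$ on $B_n$. Choose
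also a smooth map $w$ from $B\setminus\{b_\infty\}$ to the unit sphere of $\R^3$ which is constant
outside the discs and has degree one on each of them. Put
$$x:=\sum_n\delta_n\varphi_nw\ ,\qquad 0<\delta_n<2^{-n}\|\varphi_nw\|_{C^n}^{-1}\ .$$
Then $x$ is a smooth map from $B$ to the open unit ball which vanishes only at $b_\infty$. Outside
the discs it takes values in a line, so two-forms pull back to zero there. Hence
$$\int_{B_n}x^*\tau_0=m_0\ ,\qquad\int_Bx^*\tau_\epsilon=\sum_nm_\epsilon(\delta_n)\quad(\epsilon>0)\ .$$
The first equation shows that $x^*\tau_0$ is not integrable.

We now choose the $\delta_n$ inductively. Given $\delta_1,\dots,\delta_n$, take
$0<\epsilon_n<1/n$ with $\sum_{i\le n}|m_{\epsilon_n}(\delta_i)-m_0|\le1$. Then take $\delta_{n+1}$
so small that also $|m_{\epsilon_i}(\delta_{n+1})|\le2^{-n}$ for all $i\le n$. It follows that
$|\int_Bx^*\tau_{\epsilon_n}-nm_0|\le2$ for all $n$.
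\hB

\underline{Remark :} As in \cite{BK}, the space $V$ is fixed throughout. We have not treated
symplectic bundles with non-flat connection, nor the $C^*$-algebraic setting of \cite{Wa1}. The
conjecture of \cite{BK} on the non-additivity of the family index is not addressed here.

\begin{thebibliography}{99}

\bibitem{BC} J.-M. Bismut and J. Cheeger.
$\eta$-invariants and their adiabatic limits.
{\em J. Amer. Math. Soc.} 2 (1989), 33--70.

\bibitem{BF} J.-M. Bismut and D. S. Freed.
The analysis of elliptic families II.
{\em Comm. Math. Phys.} 107 (1986), 103--163.

\bibitem{Bu} U. Bunke.
On the gluing problem for the $\eta$-invariant.
{\em J. Differential Geom.} 41 (1995), 397--448.

\bibitem{BK} U. Bunke and H. Koch.
The $\eta$-form and a generalized Maslov index.
{\em Manuscripta Math.} 95 (1998), 189--212.
We refer to the version arXiv:dg-ga/9701004.

\bibitem{CLM} S. E. Cappell, R. Lee and E. Y. Miller.
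On the Maslov index.
{\em Comm. Pure Appl. Math.} 47 (1994), 121--186.

\bibitem{Ci} D. Cibotaru.
Vertical flows and a general currential homotopy formula.
arXiv:1405.0952.

\bibitem{CP} D. Cibotaru and W. Pereira.
Non-tame Morse-Smale flows and odd Chern-Weil theory.
arXiv:2004.00729.

\bibitem{DM} L. van den Dries and C. Miller.
Geometric categories and o-minimal structures.
{\em Duke Math. J.} 84 (1996), 497--540.

\bibitem{HL} F. R. Harvey and H. B. Lawson.
Finite volume flows and Morse theory.
{\em Ann. of Math.} 153 (2001), 1--25.

\bibitem{LW} M. Lesch and K. P. Wojciechowski.
On the $\eta$-invariant of generalized Atiyah-Patodi-Singer boundary value problems.
{\em Illinois J. Math.} 40 (1996), 30--46.

\bibitem{LV} G. Lion and M. Vergne.
{\em The Weil representation, Maslov index and theta series.}
Birkh\"auser, 1980.

\bibitem{Qu} D. Quillen.
Superconnection character forms and the Cayley transform.
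{\em Topology} 27 (1988), 211--238.

\bibitem{Wa1} C. Wahl.
Noncommutative Maslov index and eta-forms.
{\em Mem. Amer. Math. Soc.} 189 (2007). arXiv:math/0309323.

\bibitem{Wa2} C. Wahl.
Noncommutative Maslov index and $\eta$-forms reconsidered. Preprint.

\bibitem{Wi} A. Wittmann.
Analytical index and eta forms for Dirac operators with one-dimensional kernel over a hypersurface.
arXiv:1503.02002.

\end{thebibliography}

\end{document}
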